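# Sharp Black Hole Threshold for the Global Vortex in Anti-de Sitter Space

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when a global $U(1)$ vortex in (2+1) dimensional anti-de Sitter gravity can avoid a horizon. For $8\pi Gv^2\le1$ and any winding number $n$, we prove that a static regular vortex exists if and only if $|\Lambda|$ exceeds a critical value, which is given by a variational formula. At or below this value, all rotationally symmetric vortex initial data contain a trapped or marginally trapped circle. We also construct black holes with vortex hair for every horizon radius down to the extremal one. In an explicit range of couplings that contains the transition, the nodeless solutions are unique and minimize the mass, which gives a sharp Penrose inequality. The critical $|\Lambda|$ is exponentially small in $1/Gv^2n^2$, and we compute its prefactor. This moves the critical symmetry breaking scale estimated by Kim, Kim and Kimm from $0.3$ eV to about $2\times10^{17}$ GeV.

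## I. Introduction

The energy of a global vortex grows logarithmically with distance. Without a cosmological constant, its static spacetime therefore ends in a curvature singularity [1]. A negative cosmological constant can overcome this growth, and in (2+1) dimensions it also permits black holes [2].

Kim, Kim and Kimm [3,4] studied this competition in $\phi^4$ theory by series expansion and numerical integration. As $|\Lambda|$ decreases they found regular vortices, an extremal configuration, and black holes of charged BTZ type. They obtained the extremal radius exactly and estimated the transition at $|\Lambda|\approx2\pi G\lambda v^4$. Later work gave exact vortex black holes for special potentials [5] and numerical solutions for gauged vortices [6], including a transition from solitons to black holes [7]. Penrose-type inequalities in (2+1) dimensions are discussed in Ref. [8]. For the original model we know of no proof of existence or uniqueness, and no determination of the threshold.

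In this paper we prove such results. Fix $n\ge1$ and put
$$\kappa=8\pi Gv^2,\qquad \ell=|\Lambda|/\lambda v^2 .$$
Some statements require the condition
$$\kappa\le1\ \text{ and }\ \ell\le\frac\kappa4,\qquad\text{or}\qquad \kappa>1\ \text{ and }\ \ell<\frac12-\frac1{4\kappa}.\tag{1.1}$$
Vortex data, their mass and the extremal radius $r_*$ are defined in Sec. II. The data are rotationally symmetric, but may be time dependent and rotating.

**Theorem 1.** There is a number $\ell_c(\kappa,n)\in(0,\kappa/4)$, given by Eq. (2.7), such that horizon-free vortex data exist if and only if $\ell>\ell_c$. If (1.1) holds or $\ell\ge\kappa/4$, then a static regular vortex exists if and only if $\ell>\ell_c$. For $\kappa\le1$ this covers every $\ell>0$.

**Theorem 2.** Let $\ell<\kappa/4$. No vortex data have a horizon radius below $r_*$. For every $r_h>r_*$ there is a static black hole exterior with vortex hair and a nondegenerate horizon at $r_h$. There is also an extremal exterior with an infinite throat of radius $r_*$. If $\ell=\ell_c$ and (1.1) holds, a solution with a regular center ends in a throat of the same radius.

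**Theorem 3.** Assume (1.1). The regular vortex, when it exists, and the black hole of each radius $r_h>r_*$ are unique among nodeless static solutions. The regular vortex has the least mass of all vortex data. The black hole has the least mass of all vortex data with horizon radius at least $r_h$.

**Theorem 4.** As $\kappa\to0$ at fixed $n$,
$$\ell_c=\frac{\kappa n^2}{2}\exp\Big(-\frac2{\kappa n^2}-1+\frac{2\gamma_n}{n^2}\Big)\big[1+O(\kappa\ln^2\kappa)\big],\tag{1.2}$$
where $\gamma_n$ is the core energy of the flat space vortex.

All the couplings in Figs. 2–4 of Ref. [3] lie in the range of Theorem 1.

The main tool is an identity by which one static solution bounds all initial data. It combines the Picone factorization used for Ginzburg–Landau vortices [9] with the superpotential approach to positive energy [10]. Our superpotential depends on the radius, and the sign of the remainder comes from a maximum principle. The shooting argument is of the kind used for Einstein–Yang–Mills solitons [11].

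Section II introduces the initial data and $\ell_c$. Section III derives the identity and the mass bounds, and Sec. IV constructs the solutions. Section V treats weak gravity, and Sec. VI lists what remains open.

## II. Vortex Data and the Critical Cosmological Constant

The action is
$$S=\int d^3x\sqrt g\,\Big[-\frac{R+2\Lambda}{16\pi G}+\frac12|\partial\phi|^2-\frac\lambda4(|\phi|^2-v^2)^2\Big].$$
We measure lengths in units of $1/\sqrt\lambda\,v$ and write
$$\tau=\frac{n^2}{r^2},\qquad V=\frac{(1-f^2)^2}4,\qquad h(r,f)=\tau+f^2-1,$$
$$U(r,f)=\kappa\Big(\frac{\tau f^2}2+V\Big)-\ell=\frac\kappa4(h^2+2\tau-\tau^2)-\ell=\frac\kappa4(1-f^4+2f^2h)-\ell.\tag{2.1}$$
For $\phi=vf(r)e^{in\theta}$ and $ds^2=A^2B\,dt^2-dr^2/B-r^2d\theta^2$, the field equations [3] are
$$A'=\kappa rf'^2A,\qquad B'=-\kappa rBf'^2-2rU,\qquad (rABf')'=rAfh.\tag{2.2}$$
A solution may start from a regular center, where $f=ar^n(1+O(r^2))$ and $B=1+O(r^2)$. It may also start from a nondegenerate horizon, where $B(r_h)=0<B'(r_h)$. We call it a *nodeless static vortex* if $B>0$ and $f>0$ beyond the starting point and $f\to1$ as $r\to\infty$.

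For $\ell<\kappa/4$, the equations $h=U=0$ have a single solution with $f>0$. It is the extremal point of Ref. [3]:
$$f_*=(1-4\ell/\kappa)^{1/4},\qquad r_*=n/\sqrt{1-f_*^2}.\tag{2.3}$$
Minimizing (2.1) over $f$ shows that $U>0$ whenever $r<r_*$.

Now take any rotationally symmetric slice, with metric $d\rho^2+r(\rho)^2d\theta^2$ and extrinsic curvature $K_{ij}$ in the orthonormal frame. Let the scalar field be $v\psi(\rho)e^{in\theta}$ and its normal derivative $v\Pi(\rho)e^{in\theta}$. With $k=rK_{22}$ and a dot for $d/d\rho$, the Hamiltonian and radial momentum constraints read
$$-\ddot r+kK_{11}-rK_{12}^2=\frac{\kappa r}2\big(|\Pi|^2+|\dot\psi|^2\big)+rU(r,|\psi|),\qquad \dot k=\dot rK_{11}-\kappa r\,{\rm Re}(\bar\Pi\dot\psi).$$
The null expansions of a circle are $(\dot r\pm k)/r$. The circle is thus trapped or marginally trapped, to the future or to the past, exactly when $C=\dot r^2-k^2\le0$. Where $C>0$ we may use $r$ as the coordinate, and the constraints give
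$$C'=-\kappa rC|\psi'|^2-2rU-\kappa r|\Pi-k\psi'|^2-2rK_{12}^2 .$$
Hence $g=|\psi|$ obeys
$$C'\le-\kappa rCg'^2-2rU(r,g).\tag{2.4}$$

By *vortex data* we mean a pair $(g,C)$ that is continuous on $[r_0,\infty)$, locally Lipschitz for $r>r_0$, and satisfies (2.4), with $g\to1$ at infinity and $C>0$ for $r>r_0$. There are two kinds:

- *Horizon-free* data have $r_0=0$, $g(0)=0$ and $C(0)=1$, with $g$ Lipschitz up to the origin.
- Data with *horizon radius* $r_0>0$ have $C(r_0)=0$. They describe the region outside the outermost marginally trapped circle.

A static vortex gives vortex data $(f,B)$ with equality in (2.4). For $\ell<\kappa/4$, a horizon radius below $r_*$ is impossible, since (2.4) would make $C$ decrease there.

The mass is
$$M=\lim_{r\to\infty}m(r),\qquad m=\ell r^2-\kappa n^2\ln r-C.$$
Up to an additive constant, it is $8G$ times the core mass of Ref. [3]. The limit exists in $(-\infty,\infty]$ because
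$$m'\ge\kappa rCg'^2+\frac{\kappa r}2h(r,g)^2-\frac{\kappa n^4}{2r^3}.\tag{2.5}$$

For a locally Lipschitz profile with $g(0)=0$ and $g(\infty)=1$, put $A_g=\exp(\kappa\int_0^rxg'^2dx)$. Then (2.4) implies $C\le B_g$, where
$$A_gB_g=1-2\int_0^rxA_gU(x,g)\,dx\tag{2.6}$$
defines the solution of the corresponding equality. So horizon-free data exist exactly when $B_g>0$ everywhere for some $g$. Define
$$\ell_c=\inf_g\ \sup_{r>0}\ \frac{\kappa\int_0^rxA_g\,[\tau g^2+2V(g)]\,dx-1}{2\int_0^rxA_g\,dx}.\tag{2.7}$$
The inequality $B_g(r)>0$ says that the quotient is less than $\ell$. The quotient tends to $-\infty$ at the origin and to $0$ at infinity. For $\ell>0$, it is therefore everywhere less than $\ell$ if and only if its supremum is. Thus **horizon-free data exist if and only if $\ell>\ell_c$.**

Replacing $U$ in (2.4) by its minimum over $g$ gives $C\le1+\ell r^2-\kappa n^2\ln(r/n)$ for $r\ge n$. For $\ell\le\kappa/2$ we may evaluate this at $r^2=\kappa n^2/2\ell$, and we find
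$$\ell_c\ge\frac\kappa2\,e^{-1-2/(\kappa n^2)}>0.\tag{2.8}$$

## III. Static Vortex as a Bound on Initial Data

### A. The comparison identity

For a solution of (2.2), put
$$\eta=\frac{rf'}f,\qquad s=f^2,\qquad w=\frac{B\eta^2}{r^2},\qquad E=\frac{\kappa sw}2-U .$$
The equations become
$$B'=-r(\kappa sw+2U),\qquad B\eta'=r(h+2U\eta-w),\qquad rs'=2\eta s.\tag{3.1}$$
They imply
$$\Theta\equiv-\frac{(B\eta^2)'}{2r}=\eta(w-h)+\eta^2E.\tag{3.2}$$
We include the limiting case $a=0$. There $s\equiv0$, and $\eta=r\hat f'/\hat f$ is computed from the linearized solution $\hat f=\lim_{a\to0}f/a$.

Given vortex data $(g,C)$, define
$$\delta=g^2-f^2,\qquad X=1-\frac{\kappa\eta\delta}2,\qquad Z=C-BX^2 .$$
Then
$$Z'+\kappa rg'^2Z=\big[C'+\kappa rCg'^2+2rU(r,g)\big]-\kappa rB\Big(Xg'-\frac{\eta g}r\Big)^2-\frac{\kappa r}2(1-\kappa\Theta)\,\delta^2.\tag{3.3}$$

To verify this, differentiate $Z$ and complete the square in $g'$. Use (3.1) and $U(r,g)=U+\kappa h\delta/2+\kappa\delta^2/4$. Apart from the bracket and the square, what remains is $r$ times
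$$(\kappa sw+2U)X^2+\kappa X\delta(h+2U\eta-w)-2\kappa swX+\kappa w(s+\delta)-2U-\kappa h\delta-\frac{\kappa\delta^2}2 .$$
Since $1-X=\kappa\eta\delta/2$, this equals
$$2E(1-X)^2+\kappa\delta(w-h)(1-X)-\frac{\kappa\delta^2}2=-\frac\kappa2(1-\kappa\Theta)\delta^2 .$$

The bracket in (3.3) is nonpositive by (2.4). It remains to control the sign of $1-\kappa\Theta$.

### B. A maximum principle

**Lemma 1.** Assume (1.1). For a solution starting from a center or a nondegenerate horizon, $\kappa\Theta<1$ as long as $B>0$ and $\eta\ge0$.

*Proof.* Let $D=r\,d/dr$ and $Y=w-h+2\eta E$. Equations (3.1) and (3.2) give
$$D\eta=\kappa s\eta^3-\frac{r^2Y}B,\qquad D(w-h)=2(\tau-w-\Theta-\eta s),\qquad DE=\kappa s(\tau-w-\eta^2E).$$
Insert these into $D\Theta=Y\,D\eta+\eta\,D(w-h)+\eta^2DE$. Using $\tau-w=1-s-(w-h)$ and $2E+\kappa s(\tau-w)=2(\ell-\kappa V)$, we obtain
$$D\Theta=-\frac{r^2Y^2}B-(2+2\eta-\kappa s\eta^2)\Theta+2\eta(1-s)+2\eta^2(\ell-\kappa V-s).\tag{3.4}$$
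At a point where $\Theta=1/\kappa$ it follows that $D\Theta\le\Phi(\eta,1-s)$, where
$$\Phi(\eta,z)=-\frac2\kappa+2\eta\Big(z-\frac1\kappa\Big)-\eta^2\Big(1-z+\frac{\kappa z^2}2-2\ell\Big).$$

We claim that $\Phi<0$ for $\eta\ge0$ and $z\le1$. If $\kappa\le1$ and $\ell\le\kappa/4$, then $z\le1/\kappa$, and the last parenthesis is at least $(1-z)[1-\kappa(1+z)/2]\ge0$. In the second case of (1.1) the claim follows from
$$\Phi=-\frac2\kappa\Big[1-\frac\eta2(\kappa z-1)\Big]^2-\eta^2\Big(1-\frac1{2\kappa}-2\ell\Big).$$
Hence $\Theta$ cannot reach $1/\kappa$ from below.

Finally we check the starting value. At a horizon, $\Theta=-B'\eta^2/2r\le0$. At a center, $\Theta$ is smooth, $Y$ is bounded, $\eta=n$ and $s=0$. Setting $r=0$ in (3.4) gives $2(1+n)(\Theta(0)-1/\kappa)=\Phi(n,1)<0$. ∎

Suppose that the data start at a radius not smaller than that of the static solution. Then $Z\le0$ at the start: either both have a center and $Z=0$, or $C=0$. By (3.3) and Lemma 1, $A_gZ$ is nonincreasing, where $A_g$ is now normalized at any interior point. Since $A_g$ is increasing, it is bounded near the starting point. Therefore, under (1.1),
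$$C\le BX^2\qquad\text{as long as }B>0\text{ and }\eta\ge0.\tag{3.5}$$

### C. Least mass and uniqueness

We will use one observation several times.

(†) If $f'\le0$ and $h\le0$ at some radius, then $f'<0$ afterwards, as long as $f$ and $B$ stay positive.

Indeed $h'=\tau'+2ff'<0$ there. So $h$ becomes negative, then $rABf'$ becomes negative by (2.2), and both keep decreasing.

Consider a nodeless static vortex. At a first zero of $f'$ we would have $h\le0$, and (†) would prevent $f\to1$. The same argument excludes $h\le0$ at a horizon. Thus $f'>0$ and $f<1$ throughout.

For the behavior at infinity, let $y=r^{5/2}f'$. From (2.2) and $fh\le\tau$,
$$By'\le n^2r^{1/2}+ry\Big(2U+\frac{3B}{2r^2}\Big).$$
We have $U\to-\ell$ and $B\le1+\ell r^2$, so the parenthesis is eventually below $-\ell/4$. Then $y'<0$ whenever $y\ge1$ and $r$ is large, so $y$ is bounded. It follows that $\eta$, $1-f$ and $h$ are $O(r^{-3/2})$, and that $A$ has a finite limit. By (2.5), now an equality, the mass is finite. The metric thus has the charged BTZ form
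$$B=\ell r^2-\kappa n^2\ln r-M+o(1).$$

Now assume (1.1), and let $(g,C)$ be data as in (3.5) with finite mass $\tilde M$. By (2.5), the integrals of $rh(r,g)^2$, $rh(r,f)^2$ and $rg'^2$ converge at infinity. Since $\delta=h(r,g)-h(r,f)$, there is a sequence $r_j\to\infty$ along which $r\delta\to0$. We have $B\eta=O(r^{1/2})$, so $B(X^2-1)\to0$ along this sequence. Hence
$$\tilde M-M=\lim\,(B-C)=-\lim Z(r_j)\ge0.\tag{3.6}$$

Suppose $\tilde M=M$. The function $A_gZ$ is nonpositive and nonincreasing. It tends to zero along $r_j$ because $A_g$ is bounded, so it vanishes identically. Then (3.3) and Lemma 1 force $g=f$ and $C=B$.

Two nodeless static vortices with the same starting radius can each serve as data for the other. Their masses are therefore equal, and they coincide up to the normalization of $t$. Together with the existence results of Sec. IV, this proves Theorem 3.

For black holes, (3.6) is the sharp Penrose inequality $\tilde M\ge M(r_h)$. It also shows that $M(r_h)$ increases strictly with $r_h$ and exceeds the mass of the regular vortex.

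## IV. Global Vortex as a Soliton or a Black Hole

### A. Classification of orbits

Let $\rho$ be proper distance, so that $\dot r=\sqrt B$, and let $\sigma=A\sqrt B$. The static equations become
$$(\sigma\dot r)^{\cdot}=-2r\sigma U,\qquad(r\sigma\dot f)^{\cdot}=r\sigma fh,\qquad(r\dot\sigma)^{\cdot}=2r\sigma(\ell-\kappa V).\tag{4.1}$$
They preserve the constraint
$$\frac{Q\dot r}r=\frac{\kappa\dot f^2}2-U,\qquad Q\equiv\frac{\dot\sigma}\sigma.\tag{4.2}$$
This system is regular wherever $r,\sigma>0$, even if $\dot r=0$.

We start it either from a center with $a>0$, or from a horizon with $r=r_h$, $f=f_h$, $\sigma=\dot r=\dot f=0$ and $\dot\sigma=1$. Both are regular singular initial value problems. By the standard local theory [11], they have unique analytic solutions that depend continuously on the parameters. At a center this holds down to $a=0$ in terms of $f/a$.

For a horizon start, assume $U<0<h$ and $0<f_h<1$. Let $(0,\rho_1)$ be the maximal interval on which $\sigma,\dot r,\dot f>0$ and $f<1$.

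**Lemma 2.** Exactly one of the following occurs.

1. The orbit *overshoots*: $\rho_1<\infty$, and at $\rho_1$ we have $\sigma,\dot f>0$ with $f=1$ or $\dot r=0$.
2. It *turns*: $\rho_1<\infty$, and at $\rho_1$ we have $\sigma,\dot r>0$ and $\dot f=0$.
3. It *closes*: $(r,f)$ tends to a finite limit $(R,f_1)$, and $\dot r+\dot f\to0$ along a sequence $\rho\to\rho_1$.
4. It is a nodeless static vortex.

Cases 1 and 2 persist under small changes of the parameters. In case 3, $h\le0\le U$ at $(R,f_1)$, and consequently $\ell<\kappa/4$ and $f_1\le f_*$.

*Proof.* Suppose $\rho_1<\infty$. Since $\dot r^2\le1+\ell r^2$, the radius is bounded. The last equation in (4.1) is linear in $(\sigma,r\dot\sigma)$ with bounded coefficients, so $\sigma$ and $\dot\sigma$ have limits, not both zero.

If $\sigma(\rho_1)>0$, the solution extends past $\rho_1$, and we are in case 1, 2 or 3. Otherwise $\sigma$ has a simple zero. The limits of $\sigma\dot r$ and $r\sigma\dot f$ must then vanish, because $\dot r$ and $\dot f$ are integrable. By (4.1) both products are $O((\rho_1-\rho)^2)$, so the orbit closes.

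If $\rho_1=\infty$ and $r$ is bounded, then $\dot r+\dot f$ is integrable and the orbit closes. If $r\to\infty$, then $f\to1$. Otherwise $(rABf')'\le-cr$ for large $r$ and some $c>0$, which contradicts $f'>0$.

In case 1, either $f$ crosses $1$, or $\dot r=0$ and $\ddot r=-\kappa r\dot f^2<0$. In case 2 we have $h\le0$, so $f<1$ and $\dot f$ changes sign by (†). These sign changes persist under perturbation.

In case 3, the equation
$$\dot Q=2(\ell-\kappa V)-Q^2-Q\dot r/r\tag{4.3}$$
shows that $Q$ is bounded above near $\rho_1$. If $h>0$ at the limit point, then
$$\ddot f=fh-(Q+\dot r/r)\dot f\ge c-c'\dot f$$
near $\rho_1$, with $c,c'>0$. This keeps $\dot f$ away from zero. If $U<0$ at the limit point, then $\ddot r=-2rU-Q\dot r$ keeps $\dot r$ away from zero in the same way. Hence $h\le0\le U$, and the last form of (2.1) gives $f_1^4\le1-4\ell/\kappa$. ∎

### B. The solutions

#### B-I. Regular vortex

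Assume that $\ell\ge\kappa/4$, or that (1.1) holds and $\ell>\ell_c$. When $\ell<\kappa/4$, fix horizon-free data $(g,C)$. We shoot from the center in the parameter $a$.

*Large $a$ overshoots.* Measure $r$ and $\rho$ in units of $a^{-1/n}$. The terms coming from $\ell$ and $V$ acquire a factor $a^{-2/n}$. The limiting system as $a\to\infty$ has the solution
$$\sigma=1,\qquad \dot r=1-\frac{\kappa nf^2}2,\qquad \dot f=\frac{nf}r,\qquad r=f^{1/n}e^{-\kappa f^2/4}.$$
It overshoots at $f^2=\min(1,2/\kappa n)$. So all sufficiently large $a$ overshoot, uniformly for bounded $\ell$.

*Small $a$ turns.* At $a=0$ we have
$$B=1+(\ell-\kappa/4)r^2,\qquad (rB\hat f')'=r(\tau-1)\hat f .$$
Suppose that $\hat f'>0$ wherever $B>0$. If $\ell\ge\kappa/4$, this is impossible, because the right side of the second equation is below $-cr$ for large $r$.

If $\ell<\kappa/4$, we apply (3.5). Since $C>0$, the factor $X=1-\kappa\eta g^2/2$ never vanishes, so $0<X\le1$ and $C\le B$. But $B$ has a zero, a contradiction.

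Thus $\hat f'$ vanishes while $B>0$, and it changes sign as in (†). By continuity, all small $a>0$ turn.

*No orbit closes.* For $\ell\ge\kappa/4$ this is part of Lemma 2. For $\ell<\kappa/4$, (3.5) reads
$$C\le\Big(\dot r-\frac{\kappa r\dot f}{2f}\,\delta\Big)^2 ,$$
so a closing orbit would give $C(R)\le0$.

The overshooting and turning values of $a$ form disjoint nonempty open sets, which cannot cover $(0,\infty)$. Any remaining value gives a regular vortex.

Conversely, a regular vortex provides horizon-free data, so it requires $\ell>\ell_c$. Applying this at $\ell=\kappa/4$ gives $\ell_c<\kappa/4$. Theorem 1 is proved.

#### B-II. Charged black hole

Let $\ell<\kappa/4$ and $r_h>r_*$, with $\kappa$ arbitrary. Put $f_-=\sqrt{1-n^2/r_h^2}$. Then $f_->f_*$, and at $(r_h,f_-)$ we have $h=0$ and $U<0$. Let $f_+$ be the smaller of $1$ and the zero of $U(r_h,\cdot)$ above $f_-$. For $f_h\in(f_-,f_+)$ we have $U<0<h$ at the horizon, so Lemma 2 applies.

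At $f_h=f_-$, the field decreases immediately by (†), while $\dot r>0$. Values of $f_h$ slightly above $f_-$ therefore turn.

At $f_h=f_+$, the difference $f-f_h$ is positive and of order $\rho^2$. If $f_+=1$, the field immediately exceeds $1$. If $U(r_h,f_+)=0$, then $r-r_h=O(\rho^4)$, so $U$ immediately becomes positive and $\dot r$ negative. In both cases, values slightly below $f_+$ overshoot.

Some intermediate $f_h$ does neither. Its orbit cannot close, because $f>f_*$ throughout. It is the required black hole exterior.

#### B-III. Extremal throat

Suppose that $r$ and $f$ converge monotonically to positive limits on an infinite $\rho$ interval on which $Q$ and $\dot r$ are bounded. By (4.1)–(4.3), their first three derivatives are bounded, so the first two tend to zero. The limit then satisfies $h=U=0$ and equals $(r_*,f_*)$. We call such an end a *throat*.

*The exterior.* Take the black holes of B-II with $r_h\downarrow r_*$. Then $f_\pm\to f_*$. Shift $\rho$ so that $r+f=r_*+f_*+1$ at $\rho=0$. The horizon recedes to $\rho=-\infty$, since the orbit starting from $(r_*,f_*)$ has constant $r$ and $f$.

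For $f_*<f<1$ we have $\ell>\kappa V$, so $Q>0$. Equation (4.3) gives $Q\le\sqrt{2\ell}\coth(\sqrt{2\ell}\,d)$ at distance $d$ from the horizon. Also $\dot r\le\sqrt\ell\,r$, and (4.2) bounds $\dot f$. A subsequence therefore converges locally to a solution on the whole line, with $\dot r,\dot f\ge0$ and bounded $Q$.

This solution has a throat at $\rho=-\infty$. The normalization excludes a throat at $+\infty$, so $r\to\infty$. A zero of $\dot r$ would be a minimum of $\dot r$. It would force in turn $U=0$, $\dot f=0$ and $h=0$, and the solution would be constant. Hence $B>0$, and $f\to1$ as in Lemma 2.

*The core.* Suppose that $(\kappa,\ell_c)$ satisfies (1.1). Take regular vortices with $\ell_j\downarrow\ell_c$. Their parameters $a_j$ are bounded by B-I, so we may assume $a_j\to a\ge0$.

These vortices cannot approach a point where $U>0$ with $\dot r\to0$. Near such a point,
$$\ddot r=-r(\kappa\dot f^2/2+U)\le-c(1+\dot f),$$
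so a sufficiently small $\dot r$ would vanish before the orbit could leave the neighborhood. This excludes $a=0$, for which $B$ has a zero with $U=\kappa/4-\ell_c>0$.

The limit orbit neither overshoots nor turns, since those cases are open. It is not a vortex, since $\ell=\ell_c$. So it closes, and by the preceding paragraph $U(R,f_1)=0$.

Suppose $\rho_1<\infty$, and put $\epsilon=\rho_1-\rho$. Integrating (4.1) from $\rho_1$ gives $R-r=o(\epsilon^2)$. Lemma 1 says that $r^2+\kappa(r\dot f/f)^2$ increases, and its limit is $R^2$. Hence $\dot f=o(\epsilon)$, which by (4.1) forces $h(R,f_1)=0$. A second integration then bounds the supremum of $|r-R|+|f-f_1|$ on $[\rho,\rho_1]$ by $c\epsilon^2$ times itself. The orbit would be constant near $\rho_1$, a contradiction.

Thus $\rho_1=\infty$. Moreover $Q$ is bounded below, because otherwise (4.3) would drive it to $-\infty$ at finite $\rho$. The orbit ends in a throat, and Theorem 2 is proved.

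## V. Physical Relevance of the Threshold

For a profile $g$, define
$$\mathcal E_g(r)=\int_0^rx\,[g'^2+\tau g^2+2V(g)]\,dx,\qquad I_g=\int_0^\infty xg'^2dx .$$
We have $1/A_g\ge1-\kappa\int_0^rxg'^2dx$, and $e^{-\kappa I_g}\le A_g(x)/A_g(r)\le1$ for $x\le r$. Equation (2.6) therefore gives
$$B_g\ge1+\ell e^{-\kappa I_g}r^2-\kappa\,\mathcal E_g(r).\tag{5.1}$$

Let $F$ be the flat space vortex, the solution of $(rF')'=rFh(r,F)$ with $F(0)=0$ and $F(\infty)=1$. It is increasing, with $1-F=O(r^{-2})$ and $F'=O(r^{-3})$ [12]. Its core energy $\gamma_n$ is defined by
$$\mathcal E_F(r)=n^2\ln r+\gamma_n+O(r^{-2}).$$
Write $\ell_0$ for the leading expression in (1.2). Then
$$\min_{r>0}\big[1+\ell r^2-\kappa(n^2\ln r+\gamma_n)\big]=\frac{\kappa n^2}2\ln\frac\ell{\ell_0},\tag{5.2}$$
and the minimum is attained at $r^2=\kappa n^2/2\ell$. Let $\kappa$ be small and put $L=1/\kappa$.

*Upper bound.* Take $g=F$ in (5.1). For $r\le L$ the right side is positive. For $r\ge L$, (5.2) shows that it is at least $(\kappa n^2/2)\ln(\ell e^{-\kappa I_F}/\ell_0)-O(\kappa^3)$. Hence $\ell_c\le\ell_0[1+O(\kappa)]$.

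*Lower bound.* Let $(g,C)$ be horizon-free data with $\ell\le2\ell_0$. The flat Picone identity gives
$$\mathcal E_g(L)-\mathcal E_F(L)=\frac{rF'}F(g^2-F^2)\Big|_{r=L}+\int_0^Lr\Big[\Big(g'-\frac{gF'}F\Big)^2+\frac{(g^2-F^2)^2}2\Big]dr\ge-O(L^{-2}).$$
By (2.4), $C-\ell r^2$ is nonincreasing. Call its value at $L$ by the name $b$, so that $b\le1$. If $b>0$, then $C\ge b$ on $[0,L]$, and integrating (2.4) gives $1-b\ge\kappa b\,\mathcal E_g(L)$. Whatever the sign of $b$, therefore,
$$b\le\frac1{1+\kappa\mathcal E_g(L)}\le1-\kappa(n^2\ln L+\gamma_n)+O(\kappa^2\ln^2\kappa).$$
Integrating (2.5) outward from $L$, we find for $r\ge L$
$$0<C\le1+\ell r^2-\kappa(n^2\ln r+\gamma_n)+O(\kappa^2\ln^2\kappa).$$
The minimizing radius in (5.2) exceeds $L$, so $\ln(\ell/\ell_0)\ge-O(\kappa\ln^2\kappa)$. This proves Theorem 4.

For $n=1$, the known value $\gamma_1\approx\ln1.46$ [13] gives $\ell_0\approx0.39\,\kappa\,e^{-2/\kappa}$. At $\kappa=1.338$, which is not small, this is about $0.12$. The extremal solution of Ref. [3] at that coupling has $\ell=0.1$.

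For a fully explicit bound, take $g=\min(r/\sqrt2n,\,1)^n$. Then $I_g=n/2$ and
$$\mathcal E_g\le n+\frac{n^2}2+n^2\max\Big(0,\ln\frac r{\sqrt2n}\Big).$$
Equations (5.1) and (2.8) give, for $\kappa n(n+2)\le2$,
$$\frac\kappa{2e}\,e^{-2/(\kappa n^2)}\le\ell_c\le\frac\kappa4\,e^{2/n+\kappa n/2}\,e^{-2/(\kappa n^2)}.\tag{5.3}$$

The estimate $|\Lambda|\approx2\pi G\lambda v^4$ of Refs. [3,4] corresponds to $\ell=\kappa/4$. That is the value at which the extremal point (2.3) first appears, but regular vortices persist far below it. The exponential scale is familiar from the distance to the singularity of a global string [1]. It is also implicit in the step profile approximation of Ref. [4]. A tiny tuned cosmological constant occurs as well in the higher dimensional vortex of Ref. [14].

References [3,4] apply these equations to straight cosmic strings with $|\Lambda|=10^{-83}\,{\rm GeV}^2$. They conclude that strings formed above $v\sim0.3$ eV are black. Take the same equations and the same $\Lambda$, with $n=\lambda=1$ and $(8\pi G)^{-1/2}=2.4\times10^{18}$ GeV. Then (5.3) places the transition between $2.0\times10^{17}$ and $2.2\times10^{17}$ GeV. At the electroweak scale and at $v\sim10^{15}$ GeV, the rotationally symmetric vortex of least mass has no horizon.

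## VI. Conclusion

For $8\pi Gv^2\le1$ we have located the transition of the global vortex exactly. A static regular vortex exists whenever any rotationally symmetric vortex data avoid trapped circles. At the critical cosmological constant its core develops an infinite throat, and below that value a horizon is unavoidable. Under (1.1), the identity (3.3) also gives uniqueness and sharp lower bounds on the mass.

Three questions remain open.

(i) For $\kappa>1$ and $1/2-1/4\kappa\le\ell<\kappa/4$, we have shown that $\ell>\ell_c$ is necessary for a static regular vortex, but not that it is sufficient. Uniqueness and least mass are proved only under (1.1).

(ii) Our black holes are exterior solutions. We have not decided whether any of them continues through a smooth inner horizon to a regular center, as reported numerically in Ref. [3]. Nor have we determined how smoothly the two extremal pieces of B-III join.

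(iii) All the theorems assume rotational symmetry in (2+1) dimensions. For $n\ge2$ one expects that a vortex can lower its mass by splitting. For $n=1$ the mass bounds may hold without symmetry.
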